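\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\brho}{\bm\rho}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\e}{\mathrm e}
\newcommand{\Sub}{(\mathbf{Sub})}
\newcommand{\Sup}{(\mathbf{Sup})}

\title{A short proof of the phase transition for bootstrap percolation\\ on the stochastic block model}
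\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Torrisi, Garetto and Leonardi showed that bootstrap percolation on the stochastic block model with two communities has a sharp phase transition. We give a short proof of their result, with the same assumptions, the same limits and the same form of exponential error bound. The final numbers of active nodes in the two communities form the least fixed point of a monotone random map with binomial marginals. One union bound over the possible values of this fixed point handles every scale from the number of seeds to the size of the graph, and no exploration strategy is needed.
\end{abstract}

\section{Introduction}

Fix an integer $r\ge2$, a graph, and a set of nodes called seeds. In bootstrap percolation the seeds are active from the start, any other node turns active once $r$ of its neighbors are active, and activity is never lost. One asks how many nodes are active in the end.

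The model goes back to Chalupa, Leath and Reich \cite{CLR}. On the Erd\H{o}s--R\'enyi graph, Janson, \L uczak, Turova and Vallier \cite{JLTV} found the critical number of random seeds. They combined martingale inequalities with the binomial chain of Scalia-Tomba \cite{ST85}, in which active nodes are explored one at a time. Kang and Makai \cite{KM} obtained exponential error bounds, also close to the threshold, by using a martingale for the early phase and a giant component for the later one. Recent work on heterogeneous thresholds \cite{Rod} likewise follows an exploration through successive scales.

The stochastic block model (SBM) lets the probability of an edge depend on the communities of its endpoints. For two communities, Torrisi, Garetto and Leonardi \cite{TGL} proved that, away from a critical curve, the process either stops at a size comparable to the number of seeds or reaches almost every node. Since they explore one node at a time, they must decide at each step which community to explore. They prescribe a trajectory along the curve on which two limiting drifts agree, analyze and discretize this curve, and show that the exploration can follow it. In the super-critical regime they also cut time into several ranges, some of which are treated with estimates from \cite{TGLld}. Their version for more communities \cite{TGLk} builds the trajectory from a differential equation. We know of no other proof of the result.

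In this paper we prove the two main theorems of \cite{TGL} by looking only at where the process stops. It can stop with $u_1$ and $u_2$ active nodes in the two communities only if two binomial variables, indexed by $\bu=(u_1,u_2)$, take prescribed values. Unless these values are close to the means, this has probability exponentially small in $u_1+u_2$, and such probabilities can be summed over all $\bu$ at once. What remains is a deterministic question about the means. Apart from textbook limit theorems, the only result we quote is Chernoff's inequality.

The ingredients have precedents. Our random marks are those of \cite{ST85,JLTV,TGL}. Multitype final sizes were studied for epidemics by Scalia-Tomba \cite{ST86}, and Andersson \cite{And} characterizes them as the smallest root of a random system of equations. Least fixed points also describe bootstrap percolation on sparse directed graphs with a positive fraction of seeds; see Detering and Lin \cite{DL}. Bounding the probability of each possible final size by a binomial probability is the classical way to exclude components of intermediate size in a random graph; see Karp \cite{Karp} and \cite[Chapter 11]{AS}. Our contribution is to combine these ideas so that the trajectory and the step-by-step control of the exploration become unnecessary.

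Section \ref{sec:model} fixes the model and Section \ref{sec:main} states the theorems. Section \ref{sec:method} introduces the random map and outlines the argument, which is carried out in Section \ref{sec:proofs}. The Appendix contains the proofs of three auxiliary statements and the form of Chernoff's inequality that we use.

\section{The stochastic block model}\label{sec:model}

\subsection{Model description}

The graph has $n=n_1+n_2$ nodes, divided into communities $G_1$ and $G_2$ of sizes $n_1$ and $n_2$. Pairs of nodes are joined independently, with probability $p_{ii}=p_i$ inside $G_i$ and with probability $p_{12}=p_{21}=q$ across the communities. The seed set $\cG_0$ contains $a_i$ nodes of $G_i$, $i=1,2$, chosen uniformly and independently of the edges. For $t\ge0$, the generation $\cG_{t+1}$ consists of the nodes outside $\cA_t:=\cG_0\cup\dots\cup\cG_t$ that have at least $r$ neighbors in $\cA_t$. We set
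\[
\cG:=\bigcup_{t\ge0}\cG_t,\qquad \bZ=(Z_1,Z_2):=(|\cG\cap G_1|,|\cG\cap G_2|).
\]

Whenever $i\in\{1,2\}$ is given, $j$ denotes the other index. Inequalities between vectors are componentwise, and $\|\cdot\|$ is the maximum norm. Limits refer to $n\to\infty$. We write $f\ll h$ if $f/h\to0$, $f\sim h$ if $f/h\to1$, and $f\asymp h$ if $f/h$ stays between two positive constants.

\subsection{Model assumptions}

As in \cite{TGL}, let
\[
g_i:=\Big(1-\frac1r\Big)\Big(\frac{(r-1)!}{n_ip_i^r}\Big)^{1/(r-1)},\qquad i=1,2.
\]
We denote by $(C)$ the following assumptions, in which $\nu,\gamma,\mu\in(0,\infty)$ and $\alpha_1,\alpha_2$ are constants:
\begin{gather}
n_1\sim\nu n_2,\qquad q\sim\gamma p_1,\qquad p_1\sim\mu p_2,\label{eq:C1}\\
1/n_i\ll p_i\ll n_i^{-1/r},\qquad i=1,2,\label{eq:C2}\\
a_i/g_i\to\alpha_i,\qquad \alpha_1\ge\alpha_2\ge0,\qquad \alpha_1>0.\label{eq:C3}
\end{gather}
Put $\kappa:=r^{-1}(1-r^{-1})^{r-1}$. The definition of $g_i$ and \eqref{eq:C2} give
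\begin{equation}\label{eq:g}
n_i(p_ig_i)^r/r!=\kappa g_i,\qquad g_i\to\infty,\qquad p_ig_i\to0,\qquad g_i/n_i\to0.
\end{equation}
By \eqref{eq:C1},
\begin{equation}\label{eq:chi}
\frac{g_2}{g_1}\to\theta:=(\nu\mu^r)^{1/(r-1)},\qquad \frac{qg_j}{p_ig_i}\to\chi_{ij},
\end{equation}
where $\chi_{12}:=\gamma\theta$ and $\chi_{21}:=\gamma(\nu\mu)^{-1/(r-1)}$. For a vector $\bu$ we abbreviate $\bu/g:=(u_1/g_1,u_2/g_2)$.

\section{Main results}\label{sec:main}

Define $\brho=(\rho_1,\rho_2)$ on the quadrant $[0,\infty)^2$ by
\[
\rho_i(\bx):=\alpha_i-x_i+\kappa(x_i+\chi_{ij}x_j)^r,
\]
and let
\[
\cD:=\Big\{\bx\in[0,\infty)^2:\ x_i+\chi_{ij}x_j\le\frac r{r-1},\ i=1,2\Big\},\qquad
\cE_i:=\{\bx\in\cD:\ \rho_i(\bx)\le0\}.
\]
With interiors taken relative to $\cD$, the sub-critical and super-critical conditions of \cite{TGL} are
\[
\Sub:\ \mathring\cE_1\cap\mathring\cE_2\ne\emptyset,\qquad\qquad \Sup:\ \cE_1\cap\cE_2=\emptyset.
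\]
Under $\Sub$, let $\bz=(z_1,z_2)$ be the zero of $\brho$ in $\cD$ with the smallest first coordinate, and set
\[
x_*:=z_1+\theta z_2.
\]
Lemma \ref{le:zero} shows that $\bz$ is well defined and that $x_*>0$.

\begin{theorem}\label{th:sub}
If $(C)$ and $\Sub$ hold, then every $\varepsilon>0$ admits a constant $c(\varepsilon)>0$ with
\[
P\Big(\Big|\frac{|\cG|}{g_1}-x_*\Big|>\varepsilon\Big)=O(\e^{-c(\varepsilon)g_1}).
\]
\end{theorem}

\begin{theorem}\label{th:sup}
If $(C)$ and $\Sup$ hold, then every $\varepsilon>0$ admits a constant $c(\varepsilon)>0$ with
\[
P\Big(\Big|\frac{|\cG|}{n}-1\Big|>\varepsilon\Big)=O(\e^{-c(\varepsilon)g_1}).
\]
\end{theorem}

\begin{remark}
These are Theorems 3.2 and 3.3 of \cite{TGL}, where the point $\bz$ is written $(z_*,\zeta(z_*))$.
\end{remark}

\section{Overview of the methodology}\label{sec:method}

\subsection{The binomial chain as a monotone map}

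We condition on the seed set throughout; none of our bounds depends on it. To each non-seed $v\in G_i$ attach Bernoulli marks $I_v^{(k)}(s)$ of mean $p_{ik}$, for $k\in\{1,2\}$ and $1\le s\le n_k$. All marks are independent. For $\bu$ in the box $\Lambda:=\{0,\dots,n_1\}\times\{0,\dots,n_2\}$, define
\[
M_v(\bu):=\sum_{k=1}^2\sum_{s=1}^{u_k}I_v^{(k)}(s),\qquad
A_i(\bu):=a_i+\big|\{v\in G_i\setminus\cG_0:\ M_v(\bu)\ge r\}\big|.
\]
Then $\bA=(A_1,A_2)$ is a non-decreasing random map from $\Lambda$ to itself. For each fixed $\bu$, the variable $A_i(\bu)-a_i$ has law $\Bin(n_i-a_i,b_i(\bu))$, where
\[
b_i(\bu):=P\big(\Bin(u_i,p_i)+\Bin(u_j,q)\ge r\big)
\]
and the two summands are independent. The mean displacement $\bR=(R_1,R_2)$ is the deterministic function
\[
R_i(\bu):=E[A_i(\bu)]-u_i=a_i+(n_i-a_i)b_i(\bu)-u_i.
\]

\begin{proposition}\label{prop:fix}
The graph and the marks can be coupled so that:\\
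$(i)$ $\bA(\bZ)=\bZ$;\\
$(ii)$ if $\bu\in\Lambda$ and $\bA(\bu)\le\bu$, then $\bZ\le\bu$.
\end{proposition}

The proof, in Appendix \ref{app:fix}, shows that passing from one generation to the next amounts to applying $\bA$.

\subsection{High level description of the proofs}

By Proposition \ref{prop:fix}$(i)$, $P(\bZ=\bu)\le P(\bA(\bu)=\bu)$ for every fixed $\bu$. Summing Chernoff's bound over $\bu$ shows that $\bZ$ is an approximate zero of $\bR$. Such a zero either has size $n-o(n)$ or, after rescaling, is close to a zero of $\brho$.

Under $\Sup$ the function $\brho$ has no zero, so the process percolates. Under $\Sub$ it has a least zero $\bz$, and there are points $\bw$ arbitrarily close to $\bz$ at which both components of $\brho$ are negative. Proposition \ref{prop:fix}$(ii)$, applied at one such point, keeps $\bZ/g$ below $\bw$. This forces $\bZ/g$ to be close to $\bz$.

\section{Proofs}\label{sec:proofs}

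We assume $(C)$ and take $n$ so large that $a_1\ge1$.

\subsection{Preliminaries}

The first lemma is the counterpart of the mean estimates in \cite[Section 5.1]{TGL}. It is proved in Appendix \ref{app:mean}, and it applies equally along a subsequence of values of $n$.

\begin{lemma}\label{le:mean}
Let $\bu=\bu(n)\in\Lambda$ satisfy $\|\bu\|\to\infty$ and $p_1\|\bu\|\to0$, and put $\bx:=\bu/g$. Then
\[
R_i(\bu)/g_i=\rho_i(\bx)+o(1+\|\bx\|^r),\qquad i=1,2.
\]
\end{lemma}

The second lemma contains both probability bounds on $\bZ$ that we need.

\begin{lemma}\label{le:prob}
Fix $\delta\in(0,1]$.\\
$(i)$ $P\big(\|\bR(\bZ)\|\ge\delta\|\bZ\|\big)=O(\e^{-\delta^2a_1/7})$.\\
$(ii)$ If $\bu\in\Lambda\setminus\{\mathbf 0\}$ and $R_i(\bu)\le-\delta\|\bu\|$ for $i=1,2$, then $P(\bZ\not\le\bu)\le4\e^{-\delta^2\|\bu\|/6}$.
\end{lemma}

\begin{proof}
Fix $\bu\ne\mathbf 0$ and $i$ such that $t:=|R_i(\bu)|\ge\delta\|\bu\|$. The binomial variable $X:=A_i(\bu)-a_i$ satisfies $E[X]+t\le u_i+2t\le3t/\delta$. Hence \eqref{eq:chernoff} gives
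\begin{equation}\label{eq:one}
P\big(|A_i(\bu)-E[A_i(\bu)]|\ge|R_i(\bu)|\big)\le2\e^{-\delta t/6}\le2\e^{-\delta^2\|\bu\|/6}.
\end{equation}
If $\bZ=\bu$, then $A_i(\bu)=u_i$ by Proposition \ref{prop:fix}$(i)$, so the event in \eqref{eq:one} occurs. Moreover $\|\bZ\|\ge a_1$, and at most $2s+1$ points of $\Lambda$ have norm $s$. Summing over all $\bu$ with $\|\bR(\bu)\|\ge\delta\|\bu\|$, we get
\[
P\big(\|\bR(\bZ)\|\ge\delta\|\bZ\|\big)\le\sum_{s\ge a_1}2(2s+1)\e^{-\delta^2s/6}=O(\e^{-\delta^2a_1/7}).
\]
For $(ii)$, Proposition \ref{prop:fix}$(ii)$ shows that $\bZ\not\le\bu$ implies $A_i(\bu)>u_i$ for some $i$. Since $u_i=E[A_i(\bu)]+|R_i(\bu)|$, the event in \eqref{eq:one} occurs for that $i$.
\end{proof}

Together the two lemmas give a dichotomy that holds in every regime.

\begin{proposition}\label{prop:dich}
For every $\varepsilon>0$ there is $c>0$ such that, with probability $1-O(\e^{-cg_1})$, the point $\bu=\bZ$ has at least one of the following properties:\\
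$(a)$ $u_1+u_2\ge(1-\varepsilon)n$;\\
$(b)$ $\|\bu/g-\by\|\le\varepsilon$ for some zero $\by\in[0,\infty)^2$ of $\brho$.
\end{proposition}

\begin{proof}
Recall that $a_1\sim\alpha_1g_1$ with $\alpha_1>0$. By Lemma \ref{le:prob}$(i)$, it suffices to find $\delta\in(0,1]$ such that, for all large $n$, every $\bu\in\Lambda$ with $u_1\ge a_1$ and $\|\bR(\bu)\|<\delta\|\bu\|$ satisfies $(a)$ or $(b)$. Suppose that there is no such $\delta$. Then, along a subsequence, there are points $\bu=\bu(n)\in\Lambda$ that violate both $(a)$ and $(b)$ and satisfy
\begin{equation}\label{eq:approx}
\|\bu\|\to\infty,\qquad \|\bR(\bu)\|=o(\|\bu\|).
\end{equation}
After passing to a further subsequence, one of two cases occurs.

\medskip\noindent\emph{Case 1: $p_1\|\bu\|\to0$.}
Put $\bx:=\bu/g$. Since $g_1\asymp g_2$, \eqref{eq:approx} gives $R_i(\bu)/g_i=o(\|\bx\|)$. Therefore $\|\brho(\bx)\|=o(1+\|\bx\|^r)$ by Lemma \ref{le:mean}. On the other hand,
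\[
\rho_1(\bx)\ge\kappa\min\{1,\chi_{12}\}^r\|\bx\|^r-\|\bx\|.
\]
As $r\ge2$, it follows that $\bx$ is bounded, and hence that $\brho(\bx)\to\mathbf 0$. Any limit point of $\bx$ is then a zero of $\brho$. So $(b)$ holds infinitely often, a contradiction.

\medskip\noindent\emph{Case 2: $p_1\|\bu\|$ is bounded away from $0$.}
Let $p:=\min\{p_1,p_2,q\}$, so that $p\asymp p_1\to0$, and let $\beta:=P(\Bin(\|\bu\|,p)\ge r)$. By the Poisson limit theorem, $\beta$ is bounded away from $0$. We have $b_i(\bu)\ge\beta$, so $u_i+R_i(\bu)\ge\beta n_i$. Adding over $i$ and using \eqref{eq:approx},
\begin{equation}\label{eq:beta}
(1+o(1))(u_1+u_2)\ge\beta n.
\end{equation}
Thus $\|\bu\|\asymp n$, and \eqref{eq:C2} gives $p\|\bu\|\to\infty$. But then $\beta\to1$ by Chebyshev's inequality, and \eqref{eq:beta} shows that $(a)$ eventually holds, a contradiction.
\end{proof}

\subsection{Consequences of $\Sub$ and $\Sup$}

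The two conditions enter only through the next lemma, which is proved in Appendix \ref{app:zero}.

\begin{lemma}\label{le:zero}
$(i)$ Under $\Sup$, the function $\brho$ has no zero in $[0,\infty)^2$.\\
$(ii)$ Under $\Sub$, the point $\bz$ is well defined, $z_1>0$, and every zero $\by\in[0,\infty)^2$ of $\brho$ satisfies $\by\ge\bz$. Moreover, there are points $\bw\ge\bz$ arbitrarily close to $\bz$ with $\rho_1(\bw)<0$ and $\rho_2(\bw)<0$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:sub}}

Fix $0<\eta<\min\{1,\varepsilon/(1+\theta)\}$. Below, $c$ denotes positive constants that may depend on $\eta$.

\medskip\noindent\textbf{Step 1: upper bound.}
Take $\bw$ as in Lemma \ref{le:zero}$(ii)$ with $\|\bw-\bz\|\le\eta$, and let $\bu:=(\lfloor w_1g_1\rfloor,\lfloor w_2g_2\rfloor)$. Then $\|\bu\|\asymp g_1$ and, by \eqref{eq:g}, $\bu\in\Lambda$ for large $n$ and $p_1\|\bu\|\to0$. Lemma \ref{le:mean} gives $R_i(\bu)/g_i\to\rho_i(\bw)<0$ for $i=1,2$. So Lemma \ref{le:prob}$(ii)$ applies, for large $n$, with a fixed $\delta>0$. With probability $1-O(\e^{-cg_1})$ we therefore have
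\begin{equation}\label{eq:upper}
Z_i/g_i\le w_i\le z_i+\eta,\qquad i=1,2.
\end{equation}

\medskip\noindent\textbf{Step 2: lower bound.}
Apply Proposition \ref{prop:dich} with $\eta$ in place of $\varepsilon$. Since $g_i=o(n)$, \eqref{eq:upper} rules out $(a)$ for large $n$. Hence, with probability $1-O(\e^{-cg_1})$, both \eqref{eq:upper} and $(b)$ hold. The zero $\by$ in $(b)$ satisfies $\by\ge\bz$, so $Z_i/g_i\ge z_i-\eta$ for $i=1,2$. Thus $\|\bZ/g-\bz\|\le\eta$, and by \eqref{eq:chi}, for large $n$,
\[
\Big|\frac{|\cG|}{g_1}-x_*\Big|=\Big|\frac{Z_1}{g_1}+\frac{g_2}{g_1}\,\frac{Z_2}{g_2}-z_1-\theta z_2\Big|\le(1+\theta)\eta+o(1)<\varepsilon.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{th:sup}}

By Lemma \ref{le:zero}$(i)$, property $(b)$ of Proposition \ref{prop:dich} cannot hold. Therefore $(1-\varepsilon)n\le|\cG|\le n$ with probability $1-O(\e^{-c(\varepsilon)g_1})$.\qed

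\appendix

\section{Proof of Proposition \ref{prop:fix}}\label{app:fix}

We build the graph together with the generations. Within each community, rank the active nodes by generation, breaking ties by a fixed labeling. Once $\cG_t$ is known, examine every pair $\{w,v\}$ with $w\in\cG_t$ and $v\notin\cA_t$. If $w$ has rank $s$ in $G_k$, make this pair an edge exactly when $I_v^{(k)}(s)=1$. The pairs examined so far then determine $\cG_{t+1}$. At the end, decide the unexamined pairs by further independent coins with the appropriate probabilities. Such a pair lies within one generation or outside $\cG$, so it does not affect the process. No pair and no mark is examined twice, and the choice of the mark for a pair depends only on marks examined earlier. The resulting graph therefore has the law of the SBM.

Let $\bZ^{(t)}:=(|\cA_t\cap G_1|,|\cA_t\cap G_2|)$. A node $v\notin\cA_t$ has exactly $M_v(\bZ^{(t)})$ neighbors in $\cA_t$, so it belongs to $\cG_{t+1}$ if and only if $M_v(\bZ^{(t)})\ge r$. A non-seed already in $\cA_t$ met this condition at an earlier time, and it still does because $M_v$ is non-decreasing. Hence
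\[
\bZ^{(0)}=(a_1,a_2),\qquad \bZ^{(t+1)}=\bA(\bZ^{(t)}).
\]
The sequence is eventually equal to $\bZ$, which gives $(i)$. If $\bA(\bu)\le\bu$, then $\bZ^{(0)}\le\bA(\bu)\le\bu$, and $\bZ^{(t)}\le\bu$ implies $\bZ^{(t+1)}\le\bA(\bu)\le\bu$. This gives $(ii)$.\qed

\section{Proof of Lemma \ref{le:mean}}\label{app:mean}

The number $b_i(\bu)$ is the probability of at least $r$ successes in independent trials whose success probabilities are at most $\bar p:=\max\{p_i,q\}$ and add up to $\lambda:=u_ip_i+u_jq$. By \eqref{eq:C1} we have $\lambda\asymp\bar p\|\bu\|$, so $\bar p\ll\lambda\ll1$. Let $\sigma$ be the sum, over all sets of $r$ trials, of the probability that these $r$ trials succeed. For large $n$,
\[
(1-\lambda)\sigma\le b_i(\bu)\le\sigma,\qquad (\lambda-r\bar p)^r\le r!\,\sigma\le\lambda^r.
\]
The upper bound on $b_i(\bu)$ is a union bound. The lower bound counts outcomes with exactly $r$ successes, since the remaining trials all fail with probability at least $1-\lambda$. The bounds on $r!\,\sigma$ follow by choosing $r$ distinct trials one after another.

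Thus $b_i(\bu)\sim\lambda^r/r!$. Also $\lambda\sim p_ig_i(x_i+\chi_{ij}x_j)$ by \eqref{eq:chi}, and $n_i-a_i\sim n_i$. The identity in \eqref{eq:g} now yields
\[
(n_i-a_i)b_i(\bu)/g_i\sim\kappa(x_i+\chi_{ij}x_j)^r.
\]
Adding $a_i/g_i-x_i=\alpha_i-x_i+o(1)$ completes the proof.\qed

\section{Proof of Lemma \ref{le:zero}}\label{app:zero}

Let $\cE:=\{\bx\in[0,\infty)^2:\ \brho(\bx)\le\mathbf 0\}$. We claim that if $\cE\ne\emptyset$, then $\cE$ has a least element $\bz$, and that this element is a zero of $\brho$ lying in $\cD$.

The map $f(\bx):=\bx+\brho(\bx)$ is continuous and non-decreasing, and it sends the quadrant into itself. Its iterates started at $\mathbf 0$ are non-decreasing. They stay below every $\bx\in\cE$, because $f(\bx)\le\bx$. Their limit $\bz$ is thus a zero of $\brho$ and the least element of $\cE$. Suppose that $h:=z_i+\chi_{ij}z_j>r/(r-1)$ for some $i$. Then $z_i=\alpha_i+\kappa h^r>0$ and
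\[
\frac{\partial\rho_i}{\partial x_i}(\bz)=\big((1-r^{-1})h\big)^{r-1}-1>0,
\]
while $\rho_j$ is non-decreasing in $x_i$. Lowering $z_i$ slightly gives a smaller point of $\cE$, which is impossible. So $\bz\in\cD$, and the claim follows.

\medskip\noindent\emph{Proof of $(i)$.}
If $\brho$ had a zero, the claim would give a point of $\cE_1\cap\cE_2$, contrary to $\Sup$.

\medskip\noindent\emph{Proof of $(ii)$.}
Under $\Sub$ the set $\cE$ is non-empty. Its least element $\bz$ is a zero in $\cD$ lying below every other zero, and $z_1\ge\alpha_1>0$. No other zero has the same first coordinate, since $\rho_1$ is strictly increasing in $x_2$. So $\bz$ is the point defined in Section \ref{sec:main}.

The set $\cD$ is a convex polygon with non-empty interior, so $\Sub$ implies that $\cE_1\cap\cE_2$ contains a disc. The non-zero polynomial $\rho_1\rho_2$ cannot vanish on a whole disc. Hence some $\bx\in\cE$ has $\rho_1(\bx)<0$ and $\rho_2(\bx)<0$. Each $\rho_i$ is convex on the quadrant. For $t\in(0,1]$, the point $\bw:=(1-t)\bz+t\bx\ge\bz$ therefore satisfies $\rho_i(\bw)\le t\rho_i(\bx)<0$ for $i=1,2$, and it tends to $\bz$ as $t\to0$.\qed

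\section{A concentration inequality for binomial random variables}

Let $X$ be binomial with mean $m$, and let $t>0$. Chernoff's inequality \cite[Theorem 2.1]{JLR} bounds $P(X\ge m+t)$ by $\exp(-t^2/(2m+2t/3))$, and $P(X\le m-t)$ by $\exp(-t^2/(2m))$. In particular,
\begin{equation}\label{eq:chernoff}
P(|X-m|\ge t)\le2\exp\Big(-\frac{t^2}{2(m+t)}\Big).
\end{equation}

\end{document}
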